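\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathcal Q_{phy}}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Loss of strict physicality for the quadratic anisotropic Landau-de Gennes energy with a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional Landau-de Gennes energy with three quadratic elastic terms and the Ball--Majumdar potential. For an open set of elastic constants with positive definite elastic density, we show that the potential does not keep the eigenvalues of $Q$ away from the physical boundary. The periodic gradient flow can start from smooth, strictly physical data and reach perfect alignment in finite time, with unbounded gradient. Likewise, the unique minimizer for smooth, strictly physical boundary values can be perfectly aligned at an interior point and fail to be Lipschitz there. This answers a question of Ball in the negative. Both results rest on a new singular solution, which is homogeneous of degree one up to a logarithmic term.
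\end{abstract}

\section{Introduction}

In the Landau-de Gennes theory a nematic liquid crystal is described by a field with values in the space $\mathcal Q$ of symmetric traceless $3\times3$ matrices. The matrices that arise from a density of molecular orientations form the open convex set
\[
\QQ=\{Q\in\mathcal Q:\ \lambda_{\min}(Q)>-\tfrac13\}.
\]
We study the free energy
\begin{equation}\label{energy}
\E(Q)=\int_\Omega\Big(L_1|\nabla Q|^2+L_2\,\partial_jQ_{ik}\partial_kQ_{ij}+L_3|\dv Q|^2+\psi(Q)-\alpha|Q|^2\Big)dx,
\end{equation}
where $L_1>0$, $\alpha\ge0$, and $\Omega$ is a ball in $\RR^3$ or the unit torus $\TT^3$. The potential of Ball and Majumdar \cite{BM} equals $+\infty$ outside $\QQ$, and in $\QQ$ it is
\[
\psi(Q)=\inf\Big\{\int_{\mathbb S^2}\varrho\ln\varrho:\ \varrho\ge0,\ \int_{\mathbb S^2}\varrho=1,\ \int_{\mathbb S^2}(p\otimes p-\tfrac13\mathbb I)\varrho(p)\,dp=Q\Big\}.
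\]
Write $A^\circ$ for the symmetric traceless part of a matrix $A$, and $\psi'$ for the gradient of $\psi$ in $\mathcal Q$. Set
\[
\kappa=\frac{L_2+L_3}{L_1},\qquad \LL_\kappa Q=-\Delta Q-\kappa(\nabla\dv Q)^\circ .
\]
The $L^2$ gradient flow of $\E$ is
\begin{equation}\label{flow}
\partial_tQ+2L_1\LL_\kappa Q+\psi'(Q)=2\alpha Q .
\end{equation}
The operator $\LL_\kappa$ is strongly elliptic exactly when $\kappa>-\frac32$. The elastic density is pointwise positive definite when $-L_1<L_2<2L_1$ and $6L_1+L_2+10L_3>0$ \cite{LMT}. Every $\kappa\in(-\frac32,0)$ occurs for such constants: take $L_2=2L_3=\frac23\kappa L_1$.

A field is \emph{strictly physical} if its values stay in a compact subset of $\QQ$. Strictly physical solutions are smooth, so the basic regularity question is whether a solution can touch $\partial\QQ$. For $\kappa=0$ the maximum principle rules this out \cite{BM,W}. Ball \cite[\S6.2]{Ball} lists the question for general elastic constants as open.

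In two dimensions, Bauman and Phillips \cite{BP1,BP2} excluded interior contact for minimizers. In three dimensions, Evans, Kneuss and Tran \cite{EKT} proved partial regularity. Geng and Tong \cite{GT} excluded interior contact for small $\kappa$, and for potentials that blow up like a sufficiently large power. For \eqref{flow} on $\TT^3$ with $|\kappa|<\frac13$, Liu, Lu and Xu \cite{LLX} constructed strong solutions, proved strict physicality at large times when $\alpha$ is small, and bounded the dimension of the contact set by two at almost every time. Liu and Xu \cite{LX} recently lowered this bound to one, for $|\kappa|<1$. These works leave open whether contact ever occurs for \eqref{energy}. We prove that it does.

Contact will take place at the perfectly aligned state $Q_e=e_3\otimes e_3-\frac13\mathbb I$. Let $\widehat A$ denote the upper left $2\times2$ block of $A$, and regard $2\times2$ matrices as $3\times3$ matrices by adding zeros. Near $Q_e$, the function $\psi(Q_e+A)$ behaves like $-\frac12\ln\det\widehat A$. Our first result is a singular solution of the corresponding model system. We write $x'=(x_1,x_2,0)$.

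\begin{theorem}\label{thm1}
There is $\kappa_0\in(-\frac32,0)$ such that for every $\kappa\in(-\frac32,\kappa_0)$ there are $\Phi\in C^\infty(\mathbb S^2;\mathcal Q)$, with $\widehat\Phi$ positive definite, and $\nu_0\ne0$ for which
\begin{equation}\label{profile}
U(x)=|x|\,\Phi(x/|x|)+\nu_0\ln|x|\,(x'\otimes e_3+e_3\otimes x')
\end{equation}
solves $\LL_\kappa U=(\widehat U^{-1})^\circ$ in $\RR^3\setminus\{0\}$.
\end{theorem}

This profile persists for the true potential, which settles Ball's question.

\begin{theorem}\label{thm2}
Let $\kappa\in(-\frac32,\kappa_0)$, $L_1>0$ and $\alpha\ge0$. There are a ball $B$ centered at $0$ and a field $Q_*\in H^2(B)\cap C^\infty(\overline B\setminus\{0\};\QQ)$ which is the unique minimizer of $\E$ in $Q_*+H^1_0(B;\mathcal Q)$ and satisfies, for some $\beta>0$,
\[
Q_*(x)=Q_e+(4L_1)^{-1/2}U(x)+O(|x|^{1+\beta}).
\]
In particular, the boundary values of $Q_*$ are smooth and strictly physical, but $Q_*(0)\in\partial\QQ$ and $Q_*$ is not Lipschitz.
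\end{theorem}

The flow also creates the singularity by itself, with no boundary and no forcing.

\begin{theorem}\label{thm3}
Let $\kappa\in(-\frac32,\kappa_0)$, $L_1>0$ and $\alpha\ge0$. For every sufficiently small $T>0$ there is $Q_0\in C^\infty(\TT^3;\QQ)$ such that the solution of \eqref{flow} on $\TT^3$ with initial value $Q_0$ satisfies
\[
Q(T,0)=Q_e\in\partial\QQ,\qquad \nabla Q(T,\cdot)\notin L^\infty(\TT^3).
\]
\end{theorem}

Thus a full regularity theory for \eqref{energy} needs a restriction on the elastic constants beyond positive definiteness. Our $\kappa_0$ is not explicit, and we make no claim of contact in the ranges of $\kappa$ assumed in \cite{LLX,LX}.

The main work lies in Theorem \ref{thm1}. The profile is axially symmetric but not even in $x_3$. Its logarithmic term does not affect $\widehat U$, and it enters the equations on the two hemispheres with opposite signs. We solve from each pole, cross the thin layers that form at the cone $x_3^2=|x|^2/3$ as $\kappa\to-\frac32$, and match at the equator by a degree argument. Theorem \ref{thm2} follows the scheme of Caffarelli, Hardt and Simon \cite{CHS} for perturbing cones. Theorem \ref{thm3} uses a topological selection of unstable modes in the spirit of Vel\'azquez \cite{V}, and needs no information on the stability of $U$.

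Section 2 collects preliminaries. Sections 3, 4 and 5 prove the three theorems in turn.

\section{Preliminaries}

From now on $-\frac32<\kappa<0$. Since $|A\xi|^2\le\frac23|A|^2|\xi|^2$ for $A\in\mathcal Q$, the Fourier transform gives $\int\LL_\kappa w:w\ge(1+\frac23\kappa)\int|\nabla w|^2$ for periodic or compactly supported $w$. Hence, for a Lipschitz cutoff $\varphi$,
\begin{equation}\label{cacc}
\int\LL_\kappa w:\varphi^2w\ge c\int|\nabla(\varphi w)|^2-C\int|\nabla\varphi|^2|w|^2 .
\end{equation}

The function $\psi$ is convex, lower semicontinuous and smooth in $\QQ$. The optimal density is proportional to $\exp(p\cdot\psi'(Q)p)$, and $\psi''(Q)$ is the inverse of the covariance of $p\otimes p$ under this density \cite{BM,LX}. We need the following expansion; see \cite{LXZ,WZZ} for related estimates.

\begin{lemma}\label{lem-psi}
Let $A\in\mathcal Q$ satisfy $r/C_0\le\widehat A\le C_0r$ and $|A|\le C_0r|\ln r|$. For small $r$ we have $Q=Q_e+A\in\QQ$, and uniformly as $r\to0$,
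\[
\psi'(Q)=-\tfrac12(\widehat A^{-1})^\circ+O(\ln^2r),\qquad
\psi''(Q)w=\tfrac12(\widehat A^{-1}\widehat w\widehat A^{-1})^\circ+o(r^{-2})|w|.
\]
\end{lemma}
\begin{proof}
By the Schur complement formula, $Q+\frac13\mathbb I$ is positive definite with inverse $\widehat A^{-1}+O(\ln^2r)$. Its eigenvalues satisfy $m_1,m_2\asymp r$ and $m_3\to1$, and its third eigenvector tends to $e_3$. In the eigenframe the optimal density is proportional to $\exp(-a_1p_1^2-a_2p_2^2)$; denote averages by $\langle\cdot\rangle$. Integrating $(p_3\partial_i-p_i\partial_3)(p_ip_3\varrho)$ over $\mathbb S^2$ gives
\[
m_3-m_i=2a_i\langle p_i^2p_3^2\rangle,\qquad i=1,2.
\]
So $a_i\ge c/r$, and integration along meridians gives $\langle|p'|^4\rangle\le Cr^2$. The identity now yields $a_i=1/(2m_i)+O(1)$, which proves the first formula.

By symmetry, $p'\otimes p'$ and $p_3p'$ are uncorrelated. By Laplace's method, $p'/\sqrt r$ is asymptotically Gaussian with all its moments. The covariance of $p'\otimes p'$ is therefore $\widehat w\mapsto2\widehat A\widehat w\widehat A$ up to $o(r^2)$, and that of $p_3p'$ is comparable to $r$. Inverting gives the second formula.
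\end{proof}

The next lemma is contained in \cite{LLX,LX} for a smaller range of $\kappa$.

\begin{lemma}\label{lem-flow}
For $Q_0\in C^\infty(\TT^3;\QQ)$, equation \eqref{flow} has a unique global solution $Q\in W^{1,\infty}_{loc}([0,\infty);L^2)\cap L^\infty_{loc}([0,\infty);H^2)$. It is continuous in $(t,x)$, and it depends continuously on $Q_0$ in $L^2$.
\end{lemma}
\begin{proof}
The functional $\mathcal F=\E+\alpha\|\cdot\|_{L^2}^2$ is convex and lower semicontinuous. By \cite[Ch.~III]{Br} there is a unique locally Lipschitz curve starting at $Q_0$ with $f:=2\alpha Q-\partial_tQ\in\partial\mathcal F(Q)$, and it depends continuously on $Q_0$. Translation invariance and the coercivity of the elastic part give $c\|\nabla\delta Q\|_{L^2}^2\le\int\delta f:\delta Q$ for spatial difference quotients $\delta$. Hence $\|\nabla^2Q\|_{L^2}\le C\|f\|_{L^2}$. Then $f-2L_1\LL_\kappa Q$ is a subgradient of $\int\psi$ with respect to $H^1$ competitors. By mollification and Jensen's inequality this extends to all competitors, so $f-2L_1\LL_\kappa Q=\psi'(Q)$ a.e. Continuity follows by interpolation.
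\end{proof}

Finally we recall the theory of elliptic systems on cones \cite{K,KMR}. Let $\mathcal T=2L_1\LL_\kappa+\mathcal V(x)$, where $\mathcal V$ is smooth in $\RR^3\setminus\{0\}$ and homogeneous of degree $-2$. A \emph{mode} with \emph{exponent} $z\in\mathbb C$ is a nonzero solution of $\mathcal Tw=0$ in $\RR^3\setminus\{0\}$ of the form $|x|^z\sum_{j\le m}(\ln|x|)^jw_j(x/|x|)$. Let $\mathcal W^k_\gamma$ be the space with squared norm $\sum_{j\le k}\int|x|^{2(j-\gamma)-3}|\nabla^jw|^2$.

\begin{proposition}\label{prop-K}
The modes with $\operatorname{Re}z$ in a bounded interval span a finite-dimensional space. If no exponent has real part $\gamma$, then $\mathcal T:\mathcal W^2_\gamma\to\mathcal W^0_{\gamma-2}$ is an isomorphism. For two such weights $\gamma_1<\gamma_2$ and a common right-hand side, the two solutions differ by a sum of modes with $\gamma_1<\operatorname{Re}z<\gamma_2$.
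\end{proposition}

\section{Proof of Theorem \ref{thm1}: the singular profile}

\subsection{Reduction to ordinary differential equations}

In cylindrical coordinates $(\rho,\phi,x_3)$ put
\[
\zeta=x_3/\rho,\qquad\sigma=1+\zeta^2,\qquad\Theta=2\zeta^2-1,\qquad\zeta_0=1/\sqrt2 .
\]
Primes now denote $d/d\zeta$. Let $\gamma=-\kappa/(6+3\kappa)$ and $\nu=\pm1$. We look for $U$ whose nonzero components are
\begin{equation}\label{ansatz}
U_{\rho\rho}=\rho u(\zeta),\quad U_{\phi\phi}=\rho v(\zeta),\quad U_{33}=-\rho(u+v),\quad U_{\rho3}=\gamma\rho\,(q(\zeta)+\nu\ln\rho).
\end{equation}
This has the form \eqref{profile} with $\nu_0=\gamma\nu$. Write $N=(u,v)$ and $p=q'$; the additive constant in $q$ plays no role. We have $\rho\Delta(\rho f)=\sigma f''-\zeta f'+f$ and
\[
(\dv U)_\rho=2u-v-\zeta u'+\gamma p,\qquad(\dv U)_3=\gamma(2q-\zeta p+\nu+2\nu\ln\rho)-(u+v)'.
\]
It follows that $(\LL_\kappa U)_{\rho3}=0$ is equivalent to
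\begin{equation}\label{eqp}
\sigma p'-\zeta p+2\nu=3(u'-v'+\zeta v''),
\end{equation}
and that $\rho\big((\LL_\kappa U)_{\rho\rho}-(\LL_\kappa U)_{33},\,(\LL_\kappa U)_{\phi\phi}-(\LL_\kappa U)_{33}\big)=\A_\kappa N+\kappa\gamma(p,-\zeta p')$, where
\[
\A_\kappa N=\begin{pmatrix}-\sigma(2u+v)''+\zeta(2u+v)'-3v+\kappa[\zeta(u-v)'-\sigma u''-v'']\\
-\sigma(u+2v)''+\zeta(u+2v)'-3u+\kappa[\zeta u'-2u+v-(u+v)'']\end{pmatrix}.
\]
Set
\[
\eps=\frac{(3+2\kappa)(6-\kappa)}{2\kappa^2},\qquad\kappa_1=\frac{6\kappa}{6-\kappa}.
\]
Then $(1+\eps)\A_\kappa=\A_{-3/2}+\eps\A_{\kappa_1}$ and $(1+\eps)\kappa\gamma=-\frac32$. As $\kappa\downarrow-\frac32$ we have $\eps\downarrow0$ and $\kappa_1\to-\frac65$, so $\LL_{\kappa_1}$ is uniformly elliptic.

Since $U$ may be multiplied by a positive constant, it suffices to solve $(1+\eps)\LL_\kappa U=\lambda(\widehat U^{-1})^\circ$ for some $\lambda>0$. With
\[
\Lambda=(X,Y)=(\lambda/u,\lambda/v),\qquad\tilde\Lambda=(\tilde X,\tilde Y)=\Lambda-\eps\A_{\kappa_1}N,
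\]
this equation consists of \eqref{eqp} and $\A_{-3/2}N-\frac32(p,-\zeta p')=\tilde\Lambda$. Introduce
\[
\mathcal DN=\sigma u'+\Theta v'-3\zeta v,\qquad D=\mathcal DN-\nu,\qquad P=p-\zeta u'-2\zeta v'+3v .
\]
By substitution, the system becomes
\begin{equation}\label{sys}
2\tilde X=-D'-3P,\qquad2\tilde Y=D'+3\zeta P',\qquad\sigma P'-\zeta P=2D-\zeta D'.
\end{equation}
We shall mostly use the quantities
\[
Z=\sigma u+\Theta v,\quad W=3\zeta D+\tfrac32(3\zeta^2-1)P,\quad J=2D+3\zeta P,\quad b=-P/\zeta,\quad R=v/u.
\]
Note that $P=\zeta J-\frac23W$ and $D=\zeta W+\frac12(1-3\zeta^2)J$. From \eqref{sys},
\begin{equation}\label{slow}
\begin{gathered}
Z'=D+\nu+\zeta(2u+7v),\qquad W=\sigma\tilde Y-\Theta\tilde X,\\
W'=\zeta(4\tilde Y-5\tilde X),\qquad J'=2(\tilde Y-\tilde X).
\end{gathered}
\end{equation}

The principal part of $\A_{\kappa_1}N$ is $-\mathbf HN''$ with $\mathbf H(\zeta)$ symmetric positive definite. Put
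\[
(k_1,k_2)=\sigma^{-1}\mathbf H(-\Theta,\sigma),\qquad k=\sigma k_2-\Theta k_1>0,\qquad\ee=1+|N|+|N'|+|P|+X+Y.
\]
On a bounded interval and for small $\eps$, the relations $W=\sigma\tilde Y-\Theta\tilde X$ and $D'=-2\tilde X-3P$ give first $\eps N''=O(\ee)$ and then
\begin{equation}\label{fast}
\begin{gathered}
\sigma u''+\Theta v''=O(\ee),\qquad\tilde\Lambda=\Lambda+\eps(k_1,k_2)v''+O(\eps\ee),\\
\eps kv''=W-\sigma Y+\Theta X+O(\eps\ee).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{crude}
|\tilde\Lambda|+\eps|N''|\le C(|W|+X+Y+\eps\ee).
\end{equation}
By ellipticity, the system is a nonsingular ODE for $(N,N',P)$ as long as $u,v>0$.

Let $S_a=\mathbb S^2\cap\{\zeta\ge a\}$ be a closed cap around the north pole. A solution is \emph{regular on $[a,\infty]$} if $U$ is smooth and $\widehat U>0$ on the cone over $S_a$, vertex excluded. Then $u/\zeta$, $v/\zeta$ and $q-\nu\ln\zeta$ are smooth functions of $\zeta^{-2}$ near $\zeta=\infty$, where the first two agree. Hence $D=O(1)$ and $b=O(\zeta^{-2})$ as $\zeta\to\infty$.

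If $(N,p)$ is a solution for $\nu$, then $(N,p)(-\zeta)$ is a solution for $-\nu$. At $\zeta=0$ we have $W=-\frac32(p+3v)$ and $J=2(u'-v'-\nu)$. So for each small $\eps$ it suffices to find $\lambda$ and two solutions regular on $[0,\infty]$, an \emph{upper} one with $\nu=-1$ (subscript $+$) and a \emph{lower} one with $\nu=1$ (subscript $-$), such that
\begin{equation}\label{match}
u_+=u_-,\quad u_+'+u_-'=0,\quad v_+=v_-,\quad W_+=W_-,\quad J_++J_-=0\qquad\text{at }\zeta=0 .
\end{equation}

\subsection{The polar caps}

\begin{lemma}\label{lem-small}
For each small $\eps$ there is $a_*>1$ such that for $0<\lambda\le1$ and $N_*\in(0,\infty)^2$ there is exactly one solution regular on $[a_*,\infty]$ with $N(a_*)=N_*$. It depends continuously on $(\lambda,N_*)$, together with its derivatives.
\end{lemma}
\begin{proof}
In terms of $\Phi$ in \eqref{profile}, this is a Dirichlet problem on $S_{a_*}$ for a strongly elliptic system with the monotone nonlinearity $-\lambda(\widehat\Phi^{-1})^\circ$. By the inequalities of G\aa rding and Poincar\'e, its linear part is coercive on $H^1_0(S_{a_*})$ for large $a_*$. This gives uniqueness, hence the symmetric form \eqref{ansatz}, and the invertibility of the linearization.

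For existence, fix a smooth field $\Phi_0$ with this symmetry, with $\widehat\Phi_0>0$ and with the given boundary values. It solves the system with some smooth force $f$. We apply the continuity method to the forces $tf$, $0\le t\le1$. Testing with $\Phi-\Phi_0$ bounds $\Phi$ in $H^1$ and $\widehat\Phi^{-1}$ in $L^1$. It remains to bound $\widehat\Phi$ from below.

Away from the pole, the ODE bounds $N''$ in $L^1$. So $N$ is uniformly Lipschitz, and the bound on $\int(1/u+1/v)$ keeps $u$ and $v$ away from zero. Near the pole, differentiate the equation for $U$ in $x$, and use \eqref{cacc} and monotonicity. This bounds $\Phi$ in $H^2$, hence $\widehat\Phi^{-1}$ in $L^2$. In two dimensions $H^2$ functions have modulus of continuity $Cr|\ln r|^{1/2}$, and $\int_0dr/(r|\ln r|)=\infty$. The lower bound follows.
\end{proof}

The next lemma exploits the positivity of $N$ and $\Lambda$, which makes up for the loss of ellipticity as $\eps\to0$. On $(a,\infty)$ set
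\[
g=\sigma^{-5/2},\qquad\|f\|^2=\int g|f|^2,\qquad\langle f,n\rangle=\int\sigma g\,f\cdot n .
\]
Let $U_N$ be the field \eqref{ansatz} with $U_{\rho3}=0$, and let $\|N\|_1$ be its $H^1(S_a)$ norm. Its $L^2(S_a)$ norm is comparable to $\|N\|$, and $2\pi\langle\A_{\kappa_1}N,n\rangle=\int_{S_a}\LL_{\kappa_1}U_N:U_n$. Define
\[
b_0(\zeta)=\frac23\int_\zeta^\infty(X+Y)\,\eta^{-2}d\eta .
\]

\begin{lemma}\label{lem-energy}
Let $\eps$ be smaller than an absolute constant, and let $\lambda\le1$ and $a\ge1$. For a solution regular on $[a,\infty]$ and $0<\delta\le\delta_a$, put $N_1=(1-(\zeta-a)/\delta)_+N(a)$. Then
\begin{equation}\label{en}
2\langle\Lambda,N_1\rangle+c\eps\|N\|_1^2+\int_a^\infty gD(D+\nu)+\frac{c_aZ(a)}\delta\int_a^{a+\delta}b_0\le2\lambda+C_1\eps .
\end{equation}
Here $\delta_a,c_a>0$ depend only on $a$, and $C_1$ only on $a,\delta,N(a)$, all locally uniformly. Moreover, there is a function $D_0$ with $0\le D_0\le\sigma b_0$ and
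\begin{equation}\label{close}
\|\zeta(b-b_0)\|+\|\zeta^{-1}(D-D_0)\|\le C_1\sqrt\eps .
\end{equation}
\end{lemma}
\begin{proof}
Put $E=\sigma b-D$ and $F=6b-(1+5/\sigma)E$. By \eqref{sys}, $b'=-\frac23\zeta^{-2}(\tilde X+\tilde Y)$ and $(E/\zeta^2)'=-3b/\zeta^3$. Thus
\[
b=\frac23\int_\zeta^\infty(\tilde X+\tilde Y)\eta^{-2}d\eta,\qquad E=3\zeta^2\int_\zeta^\infty b\,\eta^{-3}d\eta .
\]
Following $\tilde\Lambda=\Lambda-\eps\A_{\kappa_1}N$, split $b=b_0-\eps b_1$, and likewise $D,E,F$. Since $b_0$ is positive and decreasing, $0\le E_0\le\frac32b_0$. As $\sigma\ge2$, this gives
\begin{equation}\label{signs}
\tfrac12b_0\le D_0\le\sigma b_0,\qquad0\le E_0,F_0\le6b_0 .
\end{equation}
Next, $b_1(\zeta)$ is the integral over $S_\zeta$ of $\LL_{\kappa_1}U_N$ against a multiple of the smooth field $x_3^{-2}\operatorname{diag}(1,1,-2)$. One integration by parts gives $\|\zeta b_1\|\le C\|N\|_1$. Hardy's inequality in the variable $\zeta^{-2}$ gives the same bound for $E_1$, hence for $F_1$.

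For $n=(n_1,n_2)$ we have $\sigma\tilde\Lambda\cdot n=(\sigma n_1+\Theta n_2)\tilde X+n_2W$. Insert $2\tilde X=-D'+3\zeta b$ and integrate by parts. For $n=N-N_1$ there are no boundary terms, and we obtain
\begin{equation}\label{identity}
2\langle\tilde\Lambda,n\rangle=\int_a^\infty g\,\big[D\,\mathcal Dn+3\zeta(En_1+Fn_2)\big].
\end{equation}
We have $\langle\Lambda,N\rangle\le\lambda$. G\aa rding's inequality on $\mathbb S^2$ gives $\langle\A_{\kappa_1}N,n\rangle\ge c\|N\|_1^2-C\|N\|^2-C_1$. The term $E_0u+F_0v$ is nonnegative. On $(a,a+\delta)$ we have $\mathcal DN_1\le-Z(a)/\delta$ and $|N_1|\le Z(a)$. So for small $\delta$, by \eqref{signs}, half of $-D_0\mathcal DN_1$ absorbs $3\zeta(E_0,F_0)\cdot N_1$. The remaining terms, which contain $D_1\mathcal DN_1$, $E_1$ or $F_1$, are at most $\eps\|N\|_1(C\|N\|+C_1)$.

This proves \eqref{en} with an extra term $C\eps\|N\|^2$ on the right, where $C$ is absolute. To remove it, note that positivity and \eqref{slow} imply, for $\zeta>\zeta_0$,
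\begin{equation}\label{Zineq}
(\Theta^{-7/4}Z)'\le\Theta^{-7/4}(D+\nu),\qquad(Z/\sigma)'\ge(D+\nu)/\sigma .
\end{equation}
The first inequality gives $|N|\le C\zeta^{3/2}(Z(a)+1+\|D\|)$, so $\|N\|\le C(Z(a)+1+\|D\|)$. For small $\eps$ the extra term is absorbed by $\|D\|^2$, and $\|D\|+\|N\|\le C_1$. This proves \eqref{en}. It also gives $\|N\|_1\le C_1\eps^{-1/2}$, which implies \eqref{close}.
\end{proof}

\begin{lemma}\label{lem-degree}
The pairs $(\lambda,N_*)$ whose solution extends regularly to $[1,\infty]$ form an open set. On this set the map $(\lambda,N_*)\mapsto(\lambda,N(1))\in(0,1]\times(0,\infty)^2$ is proper. For each $\lambda$, the map $N_*\mapsto N(1)$ has degree one.
\end{lemma}
\begin{proof}
Openness is clear. Keep $\eps$ fixed, let $a\in[1,a_*]$, and let $\lambda$ and $N(a)$ range over compact sets. Lemma \ref{lem-energy} bounds $N$ in $H^1$, $P$ in $L^2$ and $\Lambda$ in $L^1$ on $[a,a_*+1]$. As in Lemma \ref{lem-small}, $(N,N',P)$ is then bounded there, and $u,v$ are bounded below. So the maps $N_*\mapsto N(a)$, each defined where the solution reaches $a$, form a proper homotopy. At $a=a_*$ the map is the identity.
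\end{proof}

We now tie $\lambda$ to $\eps$ by
\begin{equation}\label{scales}
\lambda=\mu h^{5/4},\qquad\eps=\lambda h^3,\qquad\mu\in[\mu_1,\mu_2]\subset(0,\infty).
\end{equation}
The interval will be chosen later. For given $\eps$, the unknown $\mu$ determines $h$ and $\lambda$. Note that $\sqrt\eps=o(\lambda)$. In the rest of this subsection we consider a sequence of solutions regular on $[1,\infty]$, with $\eps\to0$ and $N(1)$ in a compact subset of $(0,\infty)^2$.

\begin{lemma}\label{lem-local}
On $[1,3]$, the functions $N$ and $Z'$ are bounded, and $W,J$ are bounded in $W^{1,1}$. If $Z\ge c>0$ on $[1,a]$ with $a\le3$, then for $\zeta,\eta\in[1,a-\sqrt\eps]$,
\begin{equation}\label{harnack}
|W(\zeta)-W(\eta)|+|J(\zeta)-J(\eta)|\le C|\zeta-\eta|\,(|W(\eta)|+\lambda)+C\sqrt\eps .
\end{equation}
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{lem-energy}, \eqref{Zineq}, \eqref{crude} and \eqref{slow}. Choose $\vartheta\in(0,1)$ so that $(u_1,v_1)=((1-\vartheta)Z/\sigma,\vartheta Z/\Theta)$ equals $N$ at $\zeta=1$. These functions are uniformly Lipschitz and bounded below, and
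\[
(v-v_1)(\Theta X-\sigma Y)=\sigma(u_1X+v_1Y-2\lambda).
\]
Multiply the last equation of \eqref{fast} by $\varphi^2(v-v_1)$, where $\varphi(a)=0$. This gives
\[
\int_1^a\varphi^2(X+Y+\eps v'^2)\le C\int_1^a\varphi^2(|W|+\lambda)+C\eps\int_1^a\varphi'^2 .
\]
Take $\varphi=1$ on an interval $I$, with ramps of length $\sqrt\eps$. By \eqref{crude}, $\int_I|\tilde\Lambda|\le C\int_I(|W|+\lambda)+C\sqrt\eps$. Now use \eqref{slow} and Gronwall's inequality.
\end{proof}

\begin{proposition}\label{prop-cap}
There are absolute constants $K>0$ and $z_1\in(0,\frac12)$ with the following properties. Suppose that $(Z,W,b)(1)\to(\bar Z,\bar W,\bar b)$ along the sequence.
\begin{enumerate}
\item[(i)] If $\nu=1$, then $\limsup\lambda^{-1}Z(1)\big(|W(1)|+|b(1)|\big)\le K$.
\item[(ii)] If $\nu=-1$ and $\bar W\le0$, then $\bar Z>z_1$ and $\bar b\le\frac23$.
\item[(iii)] If $\nu=-1$ and $\bar W\ge0$, then either $\bar W=\bar b=0$, or $\bar Z<1$ and $\bar b\ge\frac15$.
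\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{close}, $\int gD(D+1)\ge-C\sqrt\eps$. So \eqref{en} and \eqref{close} provide a point of $(1,1+\delta)$ at which $Z(1)(|W|+|J|)\le C\lambda+o(\lambda)$, with $C$ absolute. Apply \eqref{harnack}, and let first $\eps\to0$ and then $\delta\to0$.

For the other two parts, pass to pointwise limits on $[1,3]$ along a subsequence, keeping the names $Z,W,J,D,b$. By \eqref{harnack} the limits are continuous near $1$. They satisfy \eqref{Zineq}. By \eqref{close} and the monotonicity of $b_0$, they also satisfy $0\le b\le\bar b$ and $0\le D\le\sigma b$ a.e. Since $X>0$, \eqref{sys} gives $D'\le3\zeta b$ in distributions.

(ii) Before the limit, \eqref{sys} gives $(\sigma^{-1/2}P+\zeta\sigma^{-3/2}D)'=3gD$, so
\[
b(1)=\tfrac12D(1)+3\sqrt2\int_1^\infty gD .
\]
Since $D-1\le D(D-1)$, \eqref{en} implies $\int gD\le\int g+o(1)$. Also $3\sqrt2\int_1^\infty g=2\sqrt2-\frac52<\frac13$. In the limit, therefore, $\bar b\le\frac12D(1)+\frac13$. Because $\bar W=3(D(1)-\bar b)\le0$, we get $D(1)\le\bar b\le\frac23$. Thus $D-1\le-\frac13+6(\zeta-1)$. The first inequality in \eqref{Zineq} and $Z\ge0$ now bound $\bar Z$ below by a positive absolute constant.

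(iii) Suppose $\bar b<\frac15$ or $\bar Z\ge1$. In the first case $\Theta^{-7/4}Z$ is strictly decreasing on an interval $[1,a]$ with $a>2$. In the second case $Z/\sigma\ge\frac12-\int_1^2\sigma^{-1}>0$ on $[1,2]$. Either way $Z>0$ on $[1,2]$, and \eqref{harnack} applies there. From $D\le\sigma b$ we get
\[
W\le\tfrac32\zeta(3-\zeta^2)b,
\]
so $W(2)\le0\le W(1)$. Hence $W$ has a zero, and \eqref{harnack} shows that $W=0$ and that $b=-J$ is constant on $[1,2]$. The last display at $\zeta=2$ then forces $b=0$.
\end{proof}

\subsection{The reduced system}

We shall see that when $\omega:=W/\lambda$ is bounded, the relevant solutions on $[\zeta_0,1]$ follow the system
\begin{equation}\label{red}
\begin{aligned}
Z&=\sigma u+\Theta v,&Z'&=\nu+\tfrac12(3\zeta^2-1)b+\zeta(2u+7v),\\
\omega&=\sigma/v-\Theta/u,&\omega'&=\zeta(4/v-5/u),
\end{aligned}
\end{equation}
where $b$ is now a constant. The map $(u,v)\mapsto(Z,\omega)$ is a diffeomorphism from $(0,\infty)^2$ onto $(0,\infty)\times\RR$ for $\zeta>\zeta_0$, and onto $(0,\infty)^2$ for $\zeta=\zeta_0$. So \eqref{red} is a smooth ODE for $(u,v)$. We call its solutions \emph{orbits}, and write $(Z_0,\omega_0)$ for their values at $\zeta_0$. Upper orbits have $\nu=-1$ and $0\le b\le\frac9{10}$. Lower orbits have $\nu=1$ and $b=0$.

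\begin{lemma}\label{lem-red}
The lower orbit with any data $(Z_0,\omega_0)\in(0,\infty)^2$ reaches $\zeta=1$, with value $(Z,\omega)=\Gamma(Z_0,\omega_0)$, say. The upper orbit with any data $d=(Z_+,\omega_+,b)\in[z_1,1]\times\RR\times[0,\frac9{10}]$ at $\zeta=1$ reaches $\zeta_0$. If $\Psi(d)=\Gamma(Z_0(d),\omega_0(d))$, then $\Psi_1\Psi_2\to\pm\infty$ as $\omega_+\to\pm\infty$, uniformly in $Z_+$ and $b$.
\end{lemma}
\begin{proof}
Put $t=\zeta-\zeta_0$. Orbits satisfy \eqref{Zineq} with $D=\frac12(3\zeta^2-1)b$, and
\begin{equation}\label{mono}
\Big(\frac\omega{\sigma^2}\Big)'=-\frac{\zeta(9-3\zeta^2)}{\sigma^3u},\qquad
(\Theta^{-5/4}\omega)'=-\frac{\zeta(9-3\zeta^2)}{\Theta^{9/4}v}.
\end{equation}
We always have $v\le Z/\Theta$ and $1/u\le2\sigma/Z+\max(-\omega,0)/\Theta$. Where $\omega>0$ we also have $v\le\sigma/\omega$ and $\Theta v\le Z/2$. On a lower orbit $Z$ increases, and these bounds show that the orbit reaches $1$.

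An upper orbit exists on $(\zeta_0,1]$, with $ct\le Z\le C$ by \eqref{Zineq}. Since $\Theta^{-5/4}$ is not integrable at $\zeta_0$, the second identity in \eqref{mono} makes $\omega$ positive near $\zeta_0$. The first then bounds $\omega$ below by a positive constant. So $v$ and $Z'$ are bounded. If $Z\to0$ at $\zeta_0$, then $u\le Ct$, so $\omega\to\infty$, $v\to0$ and $Z'<0$ near $\zeta_0$, which is absurd. Hence the orbit reaches $\zeta_0$.

We claim that along a sequence of upper orbits,
\begin{equation}\label{claim}
\omega_0\to\infty\quad\Longrightarrow\quad\liminf Z_0>0 .
\end{equation}
Suppose $Z_0\to0$, and fix a small $\eta>0$. As long as $\omega\ge\omega_0/2$ and $\eta Z_0\le Z\le Z_0$, we have $u,v=o(1)$ and $-1\le Z'\le-\frac1{20}$. During this time $\omega/\sigma^2$ drops by at most $C/\eta$. So $Z=\eta Z_0$ at some $t\ge(1-\eta)Z_0$. This contradicts $Z\ge ct$.

Write $(Z_-,\omega_-)=\Psi(d)$. If $\omega_+\to+\infty$, then $\omega_0\to\infty$ by \eqref{mono}, and $Z_0\ge c$ by \eqref{claim}. On the lower orbit $1/u$ is then bounded while $\omega\ge0$. Hence $Z_-\omega_-\to+\infty$.

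It remains to show that $Z_-\omega_-\ge-K_1$ implies $\omega_+\ge-C(K_1)$. On the lower orbit, $1/v\ge\Theta/Z_-$ and $Z_-\ge1-\zeta_0$. By \eqref{mono} there is $t_1=t_1(K_1)>0$ such that $\omega\ge c/Z_-$ for $t\le t_1$. Thus $v\le CZ_-$ throughout, and $Z\le Z_0+CZ_-t$. For $t\le t_1$ we also have $7\zeta v\le\frac78Z\Theta'/\Theta$. Integrating the equation for $Z$ from $\zeta_0+t$ to $1$ gives
\[
Z_-\le C\big(1+t^{-7/8}(Z_0+CZ_-t)\big).
\]
Choosing $t$ small and recalling $Z_0\le C$, we get $Z_-\le C$. Now \eqref{mono} gives $\omega_0\ge c+c\int_0^{t_1}dt/(Z_0+Ct)$, so $Z_0\ge c$ by \eqref{claim}. On the upper orbit, then, $Z\ge\max(Z_0-t,ct)\ge c$. The bound on $1/u$ keeps $\omega$ positive on a fixed interval next to $\zeta_0$, and Gronwall's inequality gives $\omega_+\ge-C$.
\end{proof}

\subsection{The layer and the equatorial band}

We return to the exact system. Fix $\nu$ and a compact set $\mathcal K$ of data $d=(Z,\omega,b)$ at $\zeta=1$ whose orbits under \eqref{red} reach $\zeta_0$. Choose $R_1$ and $\bar u$ so large that these orbits satisfy
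\[
4/R_1\le R\le R_1/4,\qquad\bar u\ge\max(Z_0,2/\omega_0).
\]
Let $\mathcal S$ be the set of solutions regular on $[1,\infty]$ with \eqref{scales}, $d:=(Z,W/\lambda,b)(1)\in\mathcal K$ and $R_1^{-1}\le R(1)\le R_1$. In the next statement, $Z_0$, $\omega_0$ and $b$ refer to the orbit with data $d$. The proof is an exit argument of Wa\.zewski type \cite{Wz}.

\begin{proposition}\label{prop-mid}
For small $\eps$ there is a continuous function $\chi:\mathcal S\to[-1,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $\chi=\mp1$ if $R(1)=R_1^{\pm1}$.
\item[(b)] Every solution in the closure of $\{|\chi|<1\}$ is regular on $[0,\infty]$. For such a solution, $\chi$ is the image of $u(0)$ under the increasing affine map of $[h^{3/2},\bar u]$ onto $[-1,1]$, and $\chi\,u'(0)<0$ if $|\chi|=1$.
\item[(c)] There are absolute constants $c_1,c_2,c_3>0$ such that, uniformly on this closure as $\eps\to0$,
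\begin{gather*}
h^{7/4}v(0)=c_1Z_0^{5/12}\omega_0^{7/12}+o(1),\qquad W(0)=\mu c_2Z_0^{-5/12}\omega_0^{17/12}+o(1),\\
J(0)=-b+c_3W(0)+o(1).
\end{gather*}
\end{enumerate}
\end{proposition}
\begin{proof}
We continue each solution towards smaller $\zeta$. To prove uniform statements it suffices to consider sequences with $\eps\to0$ along which $d$ and $\mu$ converge.

\medskip\noindent\textbf{Step 1: following the reduced orbit.}
Suppose that $(\zeta,Z,\omega,-J)$ is near the reduced orbit, and that $\zeta\ge1$ or $R_1^{-1}\le R\le R_1$. At a critical point of $R$ the vector $N'$ is parallel to $N$, hence bounded. By \eqref{fast}, $R''$ then has the sign of
\[
Z\omega-\sigma^2/R+\Theta^2R+O(h^3)+O(\eps R+\eps/R).
\]
The main part increases with $R$ and vanishes on the orbit. So $R''>0$ at critical points with $R\ge R_1/2$, and $R''<0$ at those with $R\le2/R_1$.

By \eqref{harnack} this applies on $[1,1+\delta]$ for a small fixed $\delta$. There is $\zeta_2\in(1+\frac\delta2,1+\delta)$ with $2/R_1<R(\zeta_2)<R_1/2$. Otherwise $\pm h^3v''\ge c-Ch^3|v'|$ on that whole interval, which is impossible for bounded $v$. Hence $R_1^{-1}\le R\le R_1$ on $[1,\zeta_2]$.

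Let $\zeta_1$ be the largest point of $[\zeta_0,1]$ at which $R=R_1^{\pm1}$, or $\zeta_1=\zeta_0$ if there is none. As long as $\zeta\in[\zeta_1,\zeta_2]$ and the solution stays near the orbit, $u$ and $v$ are comparable to $1$. Then \eqref{crude} and interpolation give $|N'|\le Ch^{-3/2}$ and $|\tilde\Lambda|\le C\lambda$. So $Z$ and $\omega$ are uniformly Lipschitz, and $J=-b+o(1)$. Let $v_*$ be the value that the algebraic relations in \eqref{red} assign to $(\zeta,Z,\omega)$. By \eqref{fast},
\[
h^3kv''=m(\zeta)(v-v_*)+o(1),\qquad m\ge c>0 .
\]
Multiplying by $v-v_*$ shows that $v-v_*\to0$ in $L^2$. Since $h^3v'\to0$ uniformly, \eqref{slow} and \eqref{fast} give \eqref{red} in integrated form with error $o(1)$. By Gronwall's inequality the solution exists on $[\zeta_1,1]$, and there $(Z,\omega)$ is within $o(1)$ of the orbit.

By the sign of $R''$, the levels $R_1^{\pm1}$ are reached with $R'\ne0$. Therefore
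\[
\ell=\Theta(\zeta_1)/h\ \text{ if }R(\zeta_1)=R_1,\qquad\ell=0\ \text{ otherwise},
\]
is continuous on $\mathcal S$. Let $k_*=\lim_{\eps\to0}8k(\zeta_0)$, and define $\ell_*$ by $\ell_*^3=75k_*Z_0/(32\omega_0)$. With $\eta=10^{-3}$, put $\chi=1$ if $\ell\le(1-\eta)\ell_*$ and $\chi=-1$ if $\ell\ge(1+\eta)\ell_*$. This gives (a). From now on $|\ell/\ell_*-1|\le\eta$, and along sequences we assume that $\ell$ converges.

\medskip\noindent\textbf{Step 2: crossing $\zeta_0$.}
Put $\tau=-\Theta$, $s=\tau/h$, $V=hv$ and $\xi=h/u$. As long as $s,V,V_s,\omega,J,u,1/u,1/v$ are bounded, \eqref{slow} and \eqref{fast} read
\begin{equation}\label{layer}
k_*V_{ss}=\omega-s\xi-\frac3{2v}+o(1),\qquad\omega_s=\frac54\xi+o(1),\qquad\frac32u_s=sV_s-\frac34V+o(1),
\end{equation}
and $J_s=o(1)$. At $s=-\ell$ we have $u=\frac23Z_0+o(1)$, $\omega=\omega_0+o(1)$ and $V=O(h)$. The choice of $R_1$ gives $3/(2v)\le\omega_0/4+o(1)$ there. Also $-Ch^2\le V_s\le Ch^{1/2}$, where the lower bound comes from $R_s\ge0$. A continuity argument gives $V_{ss}\ge c$, and so $v\to\infty$ for $s>-\ell$. Thus, on bounded intervals and as long as the limit of $u$ stays positive, $\omega\to\omega_0$ and $(V,u)$ converges in $C^1$ to
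\begin{equation}\label{cubic}
V=\frac{\omega_0}{2k_*}(s+\ell)^2,\qquad\frac32u=Z_0\Big(1+\frac{25\,(s+\ell)^2(5s-7\ell)}{256\,\ell_*^3}\Big).
\end{equation}
The cubic decreases until $s=\frac35\ell$, where it equals $Z_0(1-\ell^3/\ell_*^3)$, and then increases to infinity. At $s=\ell/2$ the limit satisfies $0<u<\bar u$ and $Z=\frac32u-sV<0$.

\medskip\noindent\textbf{Step 3: estimates in the band.}
From $s=\ell/2$, continue the solution until $u$ first reaches $h^{3/2}$ or $\bar u$, or until $\zeta=0$. Call the stopping point $\zeta_3$. In this region $\tau\ge ch$ and $X\le Ch^{-1/4}$. From \eqref{slow},
\begin{align}
(\tau^{-7/4}Z)'&=\tau^{-7/4}\big[D+\nu+\zeta(2+7\sigma/\tau)u\big],\label{bandZ}\\
(\tau^{-5/4}W)'&=\zeta\tau^{-9/4}(5\sigma+4\tau)\tilde Y,\label{bandW}\\
J'&=2(1+\sigma/\tau)\tilde Y-2W/\tau.\label{bandJ}
\end{align}
Make the bootstrap assumption $|v'|\le h^{-5/2}$, $|W|+|J|\le h^{-1/2}$. Then \eqref{bandZ} gives $c\le-s^{-7/4}Z\le C$. Hence $V=(\sigma u-Z)/s\asymp s^{3/4}$, and
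\[
\ee\le Ch^{-5/2},\qquad Y+\eps\ee\le C\lambda h^{1/2}.
\]
By \eqref{slow} and \eqref{crude}, $|W|\le C\tau h^{-1/4}$ and $|J|\le Ch^{-1/4}$. By \eqref{fast}, $|v''|\le C\tau h^{-9/2}$ and $|u''|\le C\tau^2h^{-9/2}$. Since $u$ is bounded, interpolation on the preceding interval of length $h^{9/4}/\tau$ gives $|u'|\le C\tau h^{-9/4}$. The identity $\tau v'=\sigma u'-3\zeta v-D-\nu$ then gives
\begin{equation}\label{vprime}
|v'|\le Ch^{-9/4}.
\end{equation}
This closes the bootstrap, so the solution exists up to $\zeta_3$.

We need two finer bounds. First, $(W-\eps\zeta(4k_2-5k_1)v')'=-5\zeta X+O(\lambda h^{1/2})$ and $\eps v'=o(\lambda)$. Hence
\begin{equation}\label{Wlow}
W\ge\lambda(\omega_0-o(1)).
\end{equation}
Second, put $f=\zeta\tau^{-9/4}(5\sigma+4\tau)k_2$ and $I=\tau^{-5/4}W-\eps(fv'-f'v)$. By \eqref{bandW},
\[
I'=\eps f''v+O(\lambda h^{1/2}\tau^{-9/4})=h^{-1}O\big(s^{-7/2}+h^{1/2}s^{-9/4}\big).
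\]
So $I$ is bounded. Together with \eqref{bandZ} this gives, for large $S$,
\begin{equation}\label{tails}
\operatorname*{osc}_{s\ge S}I+\operatorname*{osc}_{s\ge S}\,(s^{-7/4}Z)\le CS^{-7/4}+Ch^{1/2}.
\end{equation}

We now show that the levels $h^{3/2}$ and $\bar u$ are reached with $u'\ne0$. At a point with $u'=0$ we have $-\tau v'=3\zeta v+D+\nu$ and
\[
\sigma u''=\tau v''+(3v-\zeta v'+D').
\]
Since $D,D'=O(h^{-1/4})$, the bracket lies between $0$ and $Ch^{-2}$. Also $|v'|\le Ch^{-2}$ at such a point, so the bound on $I$ gives $W\le C\tau^{5/4}$. Recall that $\eps kv''=W-\tau X+O(\lambda h^{1/2})$. If $u=\bar u$, then $\tau X\le\lambda\omega_0/2$, and $u''>0$ by \eqref{Wlow}. If $u=h^{3/2}$, then $\eps k\sigma u''\le C\tau^{9/4}-\mu\tau^2h^{-1/4}<0$. Neither can happen at a first exit.

So $u(\zeta_3)$ is continuous on $\{|\ell/\ell_*-1|\le\eta\}$. On this set we define $\chi$ as its image under the affine map in (b).

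\medskip\noindent\textbf{Step 4: the limit in the layer.}
On bounded $s$-intervals, Step 3 gives $V_{ss},\omega,\xi=O(h^{-1/2})$. So \eqref{layer} remains valid up to $\zeta_3$, and now $1/v=o(1)$. With $\mathcal M=s\omega+\frac14k_*V_s$ we find in the same way
\begin{equation}\label{convex}
\tfrac32k_*u_{ss}=\mathcal M-s^2\xi+o(1),\qquad\mathcal M_s=\tfrac54\omega+s\xi+o(1)>0 .
\end{equation}
The bound on $I$ gives $\omega\le C(1+|V_s|)\le C(1+|u_s|)$. Hence
\begin{equation}\label{semi}
u_{ss}\le C(1+|u_s|).
\end{equation}

If $\lim\ell<\ell_*$, then \eqref{cubic} stays positive, and the solution exits at $\bar u$ for a bounded value of $s$. If $\lim\ell>\ell_*$, then the cubic crosses zero with negative slope. By \eqref{semi} the slope stays negative for a fixed further time, so the solution exits at $h^{3/2}$. Thus the two definitions of $\chi$ agree at $\ell=(1\pm\eta)\ell_*$, and $\chi$ is continuous. An exit at some $\zeta_3>0$ is an open condition, so (b) follows.

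For solutions that reach $\zeta=0$ we must have $\ell\to\ell_*$. By \eqref{semi} and $0<u\le\bar u$, the functions $u_s,V_s,\omega$ are locally bounded. By \eqref{layer} they are also locally bounded in $BV$. Pass to the limit on $[\ell_*/2,\infty)$. The limit is given by \eqref{cubic} up to $s_1=\frac35\ell_*$, where $u=0$. By \eqref{convex}, $u_{ss}\ge c>0$ wherever $u>0$. Since $u$ is bounded, it vanishes on $[s_1,\infty)$.

There $sV_s=\frac34V$. So $V$ is $C^1$ across $s_1$, and
\[
V=\frac{32\,\omega_0}{9k_*}\,s_1^{5/4}s^{3/4}\qquad(s\ge s_1).
\]
Eliminating $\xi$ from \eqref{layer} gives $(s^{-5/4}\omega)_s=-\frac54k_*s^{-9/4}V_{ss}$ in distributions. Hence $s^{-5/4}\omega\to\frac43\omega_0s_1^{-5/4}$ as $s\to\infty$.

In the layer, $I=\mu s^{-5/4}\omega+O(s^{-9/4}|V_s|+s^{-13/4}V)$. At $\zeta=0$ we have $I=W+o(1)$ and $-s^{-7/4}Z=h^{7/4}v+o(1)$. So \eqref{tails} gives the first two formulas in (c).

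Finally, integrate \eqref{bandJ} from $\zeta=0$ to the point $s=\ell/2$, where $J=-b+o(1)$. By \eqref{vprime} and an integration by parts, the term with $\tilde Y$ contributes $o(1)$, and $\int W/\tau=\int\tau^{1/4}I+o(1)$. This gives the third formula, with $c_3=2\int_0^{\zeta_0}\tau^{1/4}d\zeta$.
\end{proof}

\subsection{Matching at the equator}

\begin{proof}[Proof of Theorem \ref{thm1}]
We choose the constants in the following order. By Lemma \ref{lem-red}, fix $M$ such that $\pm\Psi_1\Psi_2>2K$ when $\omega_+=\pm M$. Put
\[
\mathcal K_+=[z_1,1]\times[-M,M]\times[\tfrac1{10},\tfrac9{10}],\qquad
\mu_*(d)=\frac{b\,Z_0^{5/12}}{2c_2c_3\,\omega_0^{17/12}}\quad(d\in\mathcal K_+).
\]
The map $\Gamma$ is a diffeomorphism onto an open set. Let $\mathcal K_-$ be a compact neighborhood of $\Psi(\mathcal K_+)$ in that set. Take positive numbers $\mu_1,\mu_2,z_2,z_3$ with $\mu_*(\mathcal K_+)\subset(\mu_1,\mu_2)$ and $\mathcal K_-\subset(z_2,z_3)\times\RR$. Choose $R_1$ and $\bar u$ for both $\mathcal K_+$ and $\mathcal K_-\times[-\delta,\delta]$, with $\delta$ small. Last, fix any sufficiently small $\eps$.

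By Lemma \ref{lem-degree}, the triples consisting of $\mu$, an upper solution and a lower solution, both regular on $[1,\infty]$, form an open subset of $\RR^5$. Write $R_\pm$, $d_+=(Z_+,\omega_+,b_+)$ and $d_-=(Z_-,\omega_-)$ for the values at $\zeta=1$. The set
\[
\mathcal O=\{\mu_1<\mu<\mu_2,\ \ R_1^{-1}<R_\pm<R_1,\ \ d_\pm\in\operatorname{int}\mathcal K_\pm\}
\]
is relatively compact in it. Define
\[
G=\big(\Psi(d_+)-d_-,\ \mu/\mu_*(d_+)-1\big)\in\RR^3 .
\]
If $d_+\in\mathcal K_+$, then $W_+(1)=O(\lambda)$. So Proposition \ref{prop-cap}(ii),(iii) gives $z_1<Z_+<1$ and $\frac1{10}<b_+<\frac9{10}$. Part (i) gives $|Z_-\omega_-|\le K+o(1)$ and $b_-=o(1)$. By the choice of $M$, there is $c>0$ independent of $\eps$ such that
\begin{equation}\label{bdry}
\text{at every point of }\partial\mathcal O,\quad|G|\ge c\quad\text{or one of }R_+,R_-\text{ equals }R_1^{\pm1}.
\end{equation}

\noindent\textbf{Step 1: the map $(\ln R_+,\ln R_-,G)$ has degree $\pm1$ on $\mathcal O$.}
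Enlarge $\mathcal O$ by replacing the condition on $d_-$ with $z_2<Z_-<z_3$. This adds no zeros. Deform $\Psi_2-\omega_-$ through $\Psi_2-t\omega_-$ to $\Psi_2$. At a zero we have $|\Psi_1\Psi_2|<2K$, so no zero meets the boundary. Next deform $G$ linearly to $(\bar z-Z_-,\ \omega_+,\ \mu-\bar\mu)$, with constants $\bar z\in(z_2,z_3)$ and $\bar\mu\in(\mu_1,\mu_2)$. Each component keeps its sign on the corresponding faces.

The degree now factors. The lower factor $(\ln R_-,\bar z-Z_-)$ has degree $\pm1$ by Lemma \ref{lem-degree}. In the upper factor we may replace $\omega_+$ by
\[
m=\min\{W_+(1),\ b_+-\tfrac1{10}\},
\]
which has the same sign. Extend the domain to $\{z_1<Z_+<1,\ R_1^{-1}<R_+<R_1\}$. By Proposition \ref{prop-cap}(ii),(iii), this adds no zeros, $m>0$ where $Z_+=z_1$, and $m<0$ where $Z_+=1$. So $m$ can be deformed to $\frac12-Z_+$, and Lemma \ref{lem-degree} again gives degree $\pm1$.

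\medskip\noindent\textbf{Step 2: passing to the exact conditions.}
Let $\chi_\pm$ be given by Proposition \ref{prop-mid}. By (a) and \eqref{bdry}, the map $(\chi_+,\chi_-,G)$ has nonzero degree on $\mathcal O$, hence on $\mathcal O'=\mathcal O\cap\{|\chi_\pm|<1\}$. On $\overline{\mathcal O'}$ both solutions reach $\zeta=0$.

The power laws in (c) define a diffeomorphism of $(0,\infty)^2$. Let $y_\pm$ be the preimage of $(h^{7/4}v_\pm(0),W_\pm(0)/\mu)$ under it, and set
\[
\tilde G=\Big(\Gamma(y_+)-\Gamma(y_-),\ \frac{J_+(0)+J_-(0)+c_3\big(W_+(0)-W_-(0)\big)}{b_+}\Big).
\]
By (c), $\tilde G=G+o(1)$. By \eqref{bdry}, the map $(\chi_+-\chi_-,\ \chi_++\chi_-,\ \tilde G)$ therefore has nonzero degree on $\mathcal O'$.

Deform its second component linearly to $-u_+'(0)-u_-'(0)$. A zero on $\partial\mathcal O'$ would have $\chi_+=\chi_-=\pm1$. By (b), both ends of the deformation then have the same strict sign, so there is no such zero. Hence the final map vanishes at some point of $\mathcal O'$. Since $\Gamma$ is injective, this point satisfies \eqref{match}.
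\end{proof}

\section{Proof of Theorem \ref{thm2}: a singular minimizer}

Put $U_1=(4L_1)^{-1/2}U$, so that $2L_1\LL_\kappa U_1=\frac12(\widehat U_1^{-1})^\circ$. The linearized operator is
\[
\mathcal Tw=2L_1\LL_\kappa w+\mathcal Vw,\qquad\mathcal Vw=\tfrac12\big(\widehat U_1^{-1}\widehat w\,\widehat U_1^{-1}\big)^\circ .
\]
The logarithm in \eqref{profile} does not enter $\widehat U_1$. So $\mathcal V$ is homogeneous of degree $-2$; it is also symmetric and nonnegative. By Proposition \ref{prop-K}, we can fix $\beta\in(0,\frac14)$ such that no exponent has real part in $(1,1+2\beta]$.

\begin{lemma}\label{lem-inverse}
There is a linear map $f\mapsto w=\mathcal T^{-1}f$ with $\mathcal Tw=f$ in $\RR^3\setminus\{0\}$ and
\[
\sup_{r>0}r^{-1-\beta}\|w(r\,\cdot)\|_{H^2(B_2\setminus B_1)}\le C\sup_x|x|^{1-\beta}|f(x)| .
\]
\end{lemma}
\begin{proof}
Let the supremum on the right be $1$, and let $f_j$ be the restriction of $f$ to $\{2^j\le|x|<2^{j+1}\}$. By Proposition \ref{prop-K}, the solutions $w_j$ of $\mathcal Tw_j=f_j$ for the two weights $1+\beta\pm\beta/2$ coincide. Hence $\|w_j(2^i\cdot)\|_{H^2(B_2\setminus B_1)}\le C2^{i(1+\beta)}2^{-\beta|i-j|/2}$. Sum over $j$.
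\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The field $Q=Q_e+U_1+w$ is a stationary solution of \eqref{flow} if
\[
\mathcal Tw=\mathcal R(x,w):=\mathcal Vw-\tfrac12(\widehat U_1^{-1})^\circ-\psi'(Q)+2\alpha Q .
\]
For small $|x|$ and $|w|\le|x|^{1+\beta}$, Lemma \ref{lem-psi} gives $Q\in\QQ$ and $|\mathcal R|\le C|x|^{2\beta-1}$. So for small $r_*$, the map $w\mapsto\mathcal T^{-1}(\mathbf 1_{B_{2r_*}}\mathcal R(\cdot,w))$ sends the convex set
\[
\{w\in C(\RR^3\setminus\{0\};\mathcal Q):\ |w|\le|x|^{1+\beta}\}
\]
into itself. By Lemma \ref{lem-inverse} it is continuous and compact for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point.

The resulting field $Q_*$ is smooth in $B_{2r_*}\setminus\{0\}$ by elliptic regularity. It belongs to $H^2(B)$ for $B=B_{r_*}$, because $|\nabla^2U|\le C/|x|$. Also $\psi'(Q_*)\in L^2(B)$, and so $\psi(Q_*)\in L^1(B)$ by convexity. For $w\in H^1_0(B;\mathcal Q)$, convexity and the equation give
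\[
\E(Q_*+w)-\E(Q_*)\ge L_1(1+\tfrac23\kappa)\|\nabla w\|_{L^2}^2-\alpha\|w\|_{L^2}^2 .
\]
For small $r_*$ the right side is positive unless $w=0$. Finally, $Q_*$ is not Lipschitz because $\nu_0\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}: contact in finite time}

Assume $r_*<\frac12$ and regard $B$ as a subset of $\TT^3$. For a solution $Q$ of \eqref{flow} and $0<r\le\sqrt T$, put
\[
w_r(t,x)=r^{-1}\big(Q(T+r^2t,rx)-Q_*(rx)\big),\qquad-1\le t\le0,\quad|x|<r_*/r .
\]
This function solves
\begin{equation}\label{resc}
\partial_tw+2L_1\LL_\kappa w+G_r(x,w)=2\alpha r^2w,
\end{equation}
where $G_r(x,w)=r[\psi'(Q_*(rx)+rw)-\psi'(Q_*(rx))]$. The map $G_r$ is monotone in $w$. By Lemma \ref{lem-psi}, $\partial_wG_r\to\mathcal V$ as $(r,w)\to0$, locally uniformly in $x\ne0$. By \eqref{cacc},
\begin{equation}\label{parab}
\frac d{dt}\int\varphi^2|w|^2+c\int|\nabla(\varphi w)|^2+\int\varphi^2G_r:w\le C\int\big(\varphi^2+|\nabla\varphi|^2+|\varphi\,\partial_t\varphi|\big)|w|^2 .
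\end{equation}

An \emph{energy solution} on $(-1,0)\times B_L$ is a weak solution of $\partial_ty+\mathcal Ty=0$ that lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $(t_0,0)\times B_{L'}$ for all $t_0>-1$ and $L'<L$. By Hardy's inequality, $\mathcal V$ defines a bounded form on $H^1$. So it suffices to verify the equation for $x\ne0$. Energy solutions also satisfy \eqref{parab}, with $\mathcal Vy$ in place of $G_r$.

\begin{lemma}\label{lem-lin}
Let $r_n,\eta_n\to0$. Let $w^n$ solve \eqref{resc} with $r=r_n$ on $(-1,0)\times B_L$, with $w^n/\eta_n$ bounded in $L^2$. Then a subsequence of $w^n/\eta_n$ converges to an energy solution, weakly in $L^2$ and strongly in each $L^2((t_0,0)\times B_{L'})$. If the values at $t=-1$ converge in $L^2(B_L)$, then one may take $t_0=-1$, and the limit has the limiting initial value.
\end{lemma}
\begin{proof}
By \eqref{parab}, $w^n/\eta_n$ is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and locally $\iint G_{r_n}:w^n\le C\eta_n^2$. Restrict $x$ to a compact subset of $B_L\setminus\{0\}$. There $|G_r(x,e)|\le C$ for $|e|\le c$. Monotonicity between $w$ and $e=cG_r(x,w)/|G_r(x,w)|$ gives
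\[
|G_r(x,w)|\le C_\delta\big(G_r(x,w):w+|w|^2\big)\qquad\text{if }|w|\ge\delta .
\]
So the set $\{|w^n|\ge\delta\}$ contributes $O(\eta_n^2)$ to $\iint|G_{r_n}-\mathcal Vw^n|$. On its complement the integrand is $o(1)|w^n|$ as $n\to\infty$ and $\delta\to0$. Hence $(G_{r_n}-\mathcal Vw^n)/\eta_n\to0$ in $L^1$ away from $x=0$.

We can therefore pass to the limit in the equation. The Aubin--Lions lemma gives strong convergence away from $x=0$, and Hardy's inequality excludes concentration at $x=0$.
\end{proof}

From now on $\|\cdot\|$ is the norm of $L^2((-1,0)\times B_1)$. Let $\mathcal H$ be the finite-dimensional space of real sums of modes with $-\frac12<\operatorname{Re}z\le1$. Its elements are stationary energy solutions. Let $\Pi$ be the orthogonal projection onto $\mathcal H$, and let $\Pi^\perp=1-\Pi$. For $0<\theta\le\frac12$ put $Sy(t,x)=\theta^{-1}y(\theta^2t,\theta x)$. Then $S\mathcal H=\mathcal H$ and $Sw_r=w_{\theta r}$.

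\begin{lemma}\label{lem-gap}
If $\theta$ is small, then $\|SH\|\ge2\theta^\beta\|H\|$ for $H\in\mathcal H$, and $\|\Pi^\perp Sy\|\le\frac12\theta^\beta\|y\|$ for every energy solution $y$ on $(-1,0)\times B_1$.
\end{lemma}
\begin{proof}
On $\mathcal H$ the norm of $S^{-1}$ is at most $C|\ln\theta|^m$ for some $m$. This gives the first claim.

Let $\|y\|=1$. Time difference quotients of $y$ are energy solutions. So \eqref{parab} bounds all time derivatives of $y$ locally in $L^2_tH^1_x$, hence in $L^\infty_tH^1_x$, up to $t=0$. By Hardy's inequality, $\|\partial_ty\|_{L^2(B_\theta)}\le C\theta$. Thus $\|S(y-y(0))\|\le C\theta^{1/2}$.

Take a cutoff $\varphi$ in $B_1$ equal to $1$ on $B_{1/2}$. Then $\varphi y(0)\in\mathcal W^2_{-1/2}$, and $f=\mathcal T(\varphi y(0))$ has compact support and satisfies $\int|f|^2/|x|^2\le C$. So $f$ is bounded in $\mathcal W^0_{\gamma-2}$ for $-\frac12\le\gamma\le\frac32$. No exponent has real part $-\frac12$, since cutting off a homogeneous solution of that degree would contradict $\int\mathcal Tw:w\ge c\int|w|^2/|x|^2$. By Proposition \ref{prop-K}, $\varphi y(0)=H+\tilde y$ with $H\in\mathcal H$ and $\tilde y$ bounded in $\mathcal W^2_{1+2\beta}$. Then $\|S\tilde y\|\le C\theta^{2\beta}$. Altogether $\|\Pi^\perp Sy\|\le C\theta^{2\beta}$.
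\end{proof}

Fix such a $\theta$. Then fix $\delta\in(0,\frac12)$ so that $\delta\|Sy\|\le\frac12\theta^\beta\|y\|$ for all $y\in L^2$.

\begin{lemma}\label{lem-step}
If $r$ is small, $\|\Pi w_r\|\le r^\beta$ and $\|\Pi^\perp w_r\|\le\delta r^\beta$, then
\[
\|\Pi w_{\theta r}-S\Pi w_r\|\le\tfrac12(\theta r)^\beta,\qquad\|\Pi^\perp w_{\theta r}\|\le\delta(\theta r)^\beta .
\]
\end{lemma}
\begin{proof}
The first difference equals $\Pi S\Pi^\perp w_r$, so its bound follows from the choice of $\delta$. Suppose the second bound fails along a sequence $r\to0$. Lemma \ref{lem-lin} with $\eta=r^\beta$ gives an energy solution $y$ with $\|\Pi^\perp y\|\le\delta$ and $\|\Pi^\perp Sy\|\ge\delta\theta^\beta$. This contradicts Lemma \ref{lem-gap} applied to $\Pi^\perp y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $r_j=\theta^j\sqrt T$.

\medskip\noindent\textbf{Step 1: a family of initial data.}
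Take cutoffs $\varphi_0\in C_c^\infty(B\setminus\{0\};[0,1])$ and $\varphi_1\in C_c^\infty(\RR^3\setminus\{0\};[0,1])$. We require $\varphi_0=1$ for $r_0^2\le|x|\le r_*/2$, and we choose $\varphi_1$ below, independently of $T$. For $H\in\mathcal H$ with $\|H\|\le2r_0^\beta$, set
\[
Q_0^H(x)=\varphi_0(x)Q_*(x)+r_0\,(\varphi_1H)(x/r_0).
\]
This field is smooth on $\TT^3$. For small $T$ it takes values in $\QQ$, by convexity and Lemma \ref{lem-psi}. By Lemma \ref{lem-flow}, the corresponding functions $w_r$ depend continuously on $H$. We claim that for small $T$,
\begin{equation}\label{start}
\|w_{r_0}-H\|\le\delta r_0^\beta\qquad\text{whenever }\|H\|\le2r_0^\beta .
\end{equation}

Let $L=r_*/(2r_0)$. On $B_L$ we have $|w_{r_0}|\le C/r_0$, and $w_{r_0}(-1)-\varphi_1H$ has $L^2$ norm $O(r_0^{1/2})=o(r_0^\beta)$. Use \eqref{parab} with $\varphi=(e^{-|x|}-e^{-L})_+$. Since $|\nabla\varphi|\le\varphi+e^{-L}$, we get $\sup_t\|\varphi w_{r_0}(t)\|_{L^2}\le Cr_0^\beta$.

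Consider a sequence with $T\to0$ and $r_0^{-\beta}H\to H_1$. By Lemma \ref{lem-lin}, a subsequence of $r_0^{-\beta}w_{r_0}$ converges locally to an energy solution $y$ on $(-1,0)\times\RR^3$, with $y(-1)=\varphi_1H_1$ and $e^{-|x|}y\in L^\infty_tL^2_x$. The same weighted estimate, applied to $y-H_1$, gives
\[
\|y-H_1\|\le C\|e^{-|x|}(1-\varphi_1)H_1\|_{L^2(\RR^3)}.
\]
If $\varphi_1=1$ on a sufficiently large annulus, the right side is at most $\delta/2$ for all $\|H_1\|\le2$. This proves \eqref{start}.

\medskip\noindent\textbf{Step 2: selecting $H$.}
Define open subsets of $\mathcal H$ by
\[
A_0=\{\|H\|<2r_0^\beta,\ \|\Pi w_{r_0}\|<r_0^\beta\},\qquad A_{j+1}=\{H\in A_j:\ \|\Pi w_{r_{j+1}}\|<r_{j+1}^\beta\}.
\]
We show by induction that
\[
\|\Pi^\perp w_{r_j}\|\le\delta r_j^\beta\ \text{ on }\overline{A_j},\qquad\|\Pi w_{r_j}\|=r_j^\beta\ \text{ on }\partial A_j,\qquad\deg(\Pi w_{r_j},A_j,0)\ne0 .
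\]
For $j=0$ this follows from \eqref{start}. Assume it for $j$, so that Lemma \ref{lem-step} applies on $\overline{A_j}$. On $\partial A_j$ we have $\|S\Pi w_{r_j}\|\ge2r_{j+1}^\beta$. So the segment from $S\Pi w_{r_j}$ to $\Pi w_{r_{j+1}}$ stays outside the closed ball of radius $r_{j+1}^\beta$. Hence $\overline{A_{j+1}}\subset A_j$, and the statement for $j+1$ follows by homotopy and excision.

The compact sets $\overline{A_j}$ are nonempty and nested. Choose $H$ in their intersection, and let $Q_0=Q_0^H$. Then $\|w_{r_j}\|\le2r_j^\beta$ for all $j$, and \eqref{parab} gives
\[
\|Q(T,r_j\,\cdot)-Q_*(r_j\,\cdot)\|_{L^2(B_{1/2})}\le Cr_j^{1+\beta}.
\]
By continuity, $Q(T,0)=Q_*(0)=Q_e$. By \eqref{profile}, $\|Q(T,r_j\,\cdot)-Q_e\|_{L^2(B_{1/2})}\ge c\,r_j|\ln r_j|$ for large $j$. So $Q(T,\cdot)$ is not Lipschitz.
\end{proof}

\end{document}
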